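\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Extremal discs for the Green function with several poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coman conjecture asks whether the pluricomplex Green function $g$ with several poles is computed by analytic discs, each pole being counted once. It is false in general. We show that extremal discs do exist when all preimages of the poles are counted: for arbitrary poles and weights in a smooth strongly pseudoconvex domain in $\mathbb C^n$, the current $(dd^cg)^{n-1}$ is an integral of extremal discs. More generally, for every maximal plurisubharmonic function $u$ with locally bounded Laplacian, $(dd^cu)^{n-1}$ is an integral of discs along which $u$ is harmonic. In particular, $\mathcal C^{1,1}$ solutions of the homogeneous Monge-Amp\`ere equation in $\mathbb C^2$ define laminar currents.
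\end{abstract}
\maketitle

\section{The problem and its history}

Fix a bounded domain $D\subset\CC^n$, $n\geq2$, a finite set $P=\{p_1,\ldots,p_N\}\subset D$ and weights $\nu_1,\ldots,\nu_N>0$. {\it The pluricomplex Green function} $g=g_D(\cdot;P;\nu)$ is the largest negative plurisubharmonic function on $D$ satisfying $g\leq\nu_j\log|\cdot-p_j|+O(1)$ near each $p_j$. For a non-constant disc $\phi\in\OO(\DD,D)$ put
$$
L(\phi):=\sum_{j=1}^N\nu_j\sum_{a\in\phi^{-1}(p_j)}\ord_a(\phi-p_j)\log|a|.
$$
The Riesz decomposition gives $g(\phi(0))\leq L(\phi)$. By the results of Poletsky, Edigarian, L\'arusson and Sigurdsson (see \cite{Pol 1993}, \cite{Edi 1997}, \cite{Lar-Sig 1998}),
\begin{equation}\label{eq:poletsky}
g(z)=\inf\{L(\phi):\phi(0)=z\}.
\end{equation}
We call a non-constant disc $\phi$ {\it extremal} if
$$
g(\phi(\lambda))=\sum_{j=1}^N\nu_j\sum_{a\in\phi^{-1}(p_j)}\ord_a(\phi-p_j)\log\left|\frac{\lambda-a}{1-\bar a\lambda}\right|,\quad\lambda\in\DD.
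$$
By the maximum principle, a disc with $\phi(0)\notin P$ is extremal if and only if $g(\phi(0))=L(\phi)$. The proofs of \eqref{eq:poletsky} do not produce extremal discs, since a minimizing sequence may well converge to a constant.

For one pole in a convex domain, extremal discs exist by the Lempert Theorem (see \cite{Lem 1981}). In the smooth strongly convex case they foliate $D\setminus P$. Coman \cite{Com 2000} found extremal discs for two poles of equal weights in the ball. He conjectured that in convex domains it is always enough to count one preimage of each pole in \eqref{eq:poletsky}. By a normal family argument this would give an extremal disc through every point, and thus a Lempert theory with several poles.

For two poles of equal weights the conjecture was confirmed in the bidisc by Kosi\'nski, Thomas and Zwonek \cite{Kos-Tho-Zwo 2014}, and in the polydisc by Kosi\'nski \cite{Kos 2015}. It fails in the bidisc for two poles of different weights (see \cite{Car-Wie 2003}) and for four poles of equal weights (see \cite{Tho-Trao 2003}). It fails for three poles even in the ball (see \cite{Tho 2012}). These counterexamples leave open the question behind the conjecture: {\it is the Green function built of extremal discs?}

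There is a local difficulty here. Off the poles $g$ is maximal, that is, it solves $(dd^cu)^n=0$. If a solution $u$ is of class $\mathcal C^3$, the set where $(dd^cu)^{n-1}\neq0$ is foliated by complex curves on which $u$ is harmonic (see \cite{Bed-Kal 1977}). For $n=2$ the class $\mathcal C^2$ suffices, by a result of Kruzhilin (see \cite{Duj 2010}). On the other hand, Dujardin \cite{Duj 2010} constructed solutions in dimension two, of class $\mathcal C^{1,\alpha}$ for all $\alpha<1$, such that the non-empty support of $dd^cu$ contains no analytic disc. The natural regularity for the equation lies in between. It is $\mathcal C^{1,1}$ (see \cite{Bed-Tay 1976}, \cite{Kry 1990}, \cite{Blo 2001}), and already the Green function of the ball with two poles is not $\mathcal C^2$ (see \cite{Com 2000}). To our knowledge, the existence of discs for $\mathcal C^{1,1}$ solutions has been open even for $n=2$; see \cite{Duj 2010} and \cite{Duj-Gue 2012} for a discussion.

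We solve the local problem in all dimensions. We then answer the question on extremal discs, in the almost everywhere sense, for all poles and weights in all smooth strongly pseudoconvex domains. Convexity is not needed.

\section{Monge-Amp\`ere equation, measures on discs, formulation of the results}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\beta:=dd^c|z|^2$ and, throughout the paper, $m:=n-1$. If a plurisubharmonic function $u$ has locally bounded Laplacian, then $u\in\mathcal C^1$, the coefficients of $dd^cu$ are locally bounded, and the powers of $dd^cu$ may be computed pointwise almost everywhere.

For a $(1,1)$-form $\alpha$ and a disc $\phi$, define the number $\alpha[\phi]$ by the equality $\phi^*\alpha=\alpha[\phi]\,dd^c|\lambda|^2$ at $\lambda=0$. Let $T$ be a positive current of bidimension $(1,1)$ on $D$. We say that a positive Borel measure $\mu$ on the set of non-constant discs in $\OO(\DD,D)$ {\it represents} $T$ if
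\begin{itemize}
\item $\mu$ is invariant under $\phi\mapsto\phi\circ\gamma$ for all $\gamma\in\Aut(\DD)$,
\item $\mu\{\phi:\phi(0)\in Q\}<\infty$ for every compact $Q\subset D$,
\item $\int T\wedge\alpha=\int\alpha[\phi]\,d\mu(\phi)$ for all test forms $\alpha$.
\end{itemize}
Let $d\gamma$ be the Haar measure of $\Aut(\DD)$ whose image under $\gamma\mapsto\gamma(0)$ is $(1-|\lambda|^2)^{-2}dd^c|\lambda|^2$. Then $\int_{r\DD}\phi^*\alpha=\int_{|\gamma(0)|<r}\alpha[\phi\circ\gamma]\,d\gamma$. So a representing measure decomposes $T$ into currents of integration:
\begin{equation}\label{eq:decomposition}
T=\frac{1-r^2}{r^2}\int\phi_*[r\DD]\,d\mu(\phi),\quad 0<r<1.
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:green}
Let $D\subset\CC^n$ be a bounded strongly pseudoconvex domain with $\mathcal C^{2,1}$ boundary, and let $g$ be its Green function with any finite non-empty set of poles and any positive weights. Then $(dd^cg)^{n-1}$ is represented by a measure carried by extremal discs. Moreover,
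\begin{enumerate}[(i)]
\item the infimum in \eqref{eq:poletsky} is attained at Lebesgue almost every point at which the complex Hessian of $g$ has rank $n-1$,
\item almost every point of $\partial D$ is a radial limit of an extremal disc.
\end{enumerate}
\end{theorem}

The same construction works for arbitrary solutions with bounded Laplacian. A disc is called {\it almost proper} if almost all its radial limits lie in $\partial D$.

\begin{theorem}\label{thm:maximal}
Let $D\subset\CC^n$ be a bounded taut domain, for instance a ball. Let $u$ be a plurisubharmonic function on $D$ with locally bounded Laplacian such that $(dd^cu)^n=0$. Then $(dd^cu)^{n-1}$ is represented by a measure $\mu$ carried by almost proper discs $\phi$ such that $u\circ\phi$ is harmonic. Such a disc passes through almost every point at which the complex Hessian of $u$ has rank $n-1$.

If $n=2$, the discs from the support of $\mu$ do not cross: whenever $\phi_0(a_0)=\phi_1(a_1)$, the germs of $\phi_0$ at $a_0$ and of $\phi_1$ at $a_1$ have the same image. Thus $dd^cu$ is a laminar current.
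\end{theorem}

\begin{remark}
By \cite{Duj 2010} the assumption on the Laplacian cannot be replaced by $\mathcal C^{1,\alpha}$ regularity for all $\alpha<1$. The assumption holds for the Dirichlet problem with smooth data in a smooth strongly pseudoconvex domain (see \cite{Kry 1990}). It also holds, in coordinate balls, for weak geodesics joining smooth K\"ahler metrics (see \cite{Che 2000}).

We make no claim about points where the rank is smaller than $n-1$ (compare \cite{Ros-Wit 2015}), and for $n\geq3$ we do not prove that the discs do not cross. The polydisc, whose Green function need not be $\mathcal C^1$, is not covered by Theorem~\ref{thm:green}.
\end{remark}

We treat the two theorems together. From now on $D$ is a bounded taut (hence pseudoconvex) domain, which we may assume to lie in the unit ball. The finite set $P$ may be empty. We assume that $u$ is plurisubharmonic on $D$ and that
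\begin{enumerate}
\item[(A)] $\Delta u$ is locally bounded and $(dd^cu)^n=0$ on $D\setminus P$,
\item[(B)] $u-\nu_j\log|z-p_j|^2$ and $|z-p_j|^2\Delta u$ are bounded in a punctured neighbourhood of each $p_j$.
\end{enumerate}
We put $\theta:=dd^cu$ and $T:=\theta^m$.

In the situation of Theorem~\ref{thm:green} we take $u=2g$. By \cite{Dem 1987} and \cite{Lel 1989}, this function tends to $0$ at $\partial D$, satisfies the first condition in (B), and $(dd^cu)^n=\sum_j\nu_j^n\delta_{p_j}$. The remaining conditions follow from the theorem of B\l ocki \cite{Blo 2001}: if $D$ is strongly pseudoconvex with $\mathcal C^{2,1}$ boundary, then $g\in\mathcal C^{1,1}(D\setminus P)$ and $|\nabla^2g|\leq C/\min_j|z-p_j|^2$.

The starting point is the elementary lemma below. A bound on the Laplacian alone gives the inequality with $k^n$. Maximality saves a full power of $k$.

\begin{lemma}\label{lemma:upper}
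Let $u$ be a maximal plurisubharmonic function on $(2\DD)^n$ with $\Delta u\leq M$. Then for $k\geq1$ and $f\in\OO((2\DD)^n)$,
$$
|f(0)|^2e^{-ku(0)}\leq C(n,M)\,k^{n-1}\int_{(2\DD)^n}|f|^2e^{-ku}.
$$
\end{lemma}
\begin{proof}
Put $v:=|f|^2e^{-ku}$. The function $v\,e^{Mk|z-x|^2}$ is subharmonic, because its logarithm is. Hence
\begin{equation}\label{eq:submean}
v(x)\leq Ck^n\int_{|z-x|<k^{-1/2}}v,\quad x\in\overline\DD^n.
\end{equation}
Let $v_l(t):=\max\{v(z):z\in\overline\DD^n,\ z_l=t\}$. By \eqref{eq:submean}, $v_l(t)$ is at most $Ck^n$ times the integral of $v$ over $\{|z_l-t|<k^{-1/2}\}$. Therefore $\int_\DD v_l\leq Ck^{n-1}\int v$. Choose $r_l\in(1/2,1)$ so that the mean of $v_l$ over $r_l\TT$ is at most $Ck^{n-1}\int v$, and let $H_l$ be the Poisson integral of $v_l$ in $r_l\DD$.

For $\varepsilon>0$ the function $H:=\varepsilon+\sum_lH_l(z_l)$ is positive and pluriharmonic in $\prod_lr_l\DD$, and $v\leq H$ on the whole boundary of this polydisc. So the plurisubharmonic function $\log|f|^2-\log H$ is at most $ku$ on the boundary. By maximality the same holds at the origin, that is, $v(0)\leq\varepsilon+\sum_lH_l(0)$.
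\end{proof}

\section{Properties of Bergman kernels in case the weight is maximal}\label{section:bergman}

We first explain, informally, where the proof comes from. Limits of complex curves whose genus is bounded by a multiple of their area are integrals of discs (see \cite{Bed-Lyu-Smi 1993}, \cite{The 2004}, \cite{Din 2005}). If $K=\sum|f_\alpha|^2$ and $\omega=dd^c\log K$, the common zeros of $m$ random combinations of the $f_\alpha$ form a curve with expectation $\omega^m$ (compare \cite{Shi-Zel 1999}). So we look for $K$ with $\log K$ close to $ku$. The area is then of order $k^m$. By the adjunction formula the genus should be of the same order, provided that $\log K-ku$ stays, in the mean, within a {\it bounded} distance of a constant. The general estimates for Bergman kernels give only $O(\log k)$, and this logarithm has to be removed. The use of Bergman kernels in place of derivatives of $dd^cu$, which do not exist, is inspired by \cite{Ber-Ber 2017}.

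Lemma~\ref{lemma:upper} will give the upper bound. The lower bound comes from an inequality on $\PP^m$.

Let $\Theta$ be a closed positive $(1,1)$-current on $\PP^m$ with bounded local potentials. For a bounded $\Theta$-plurisubharmonic function $\xi$ put
$$
E_\Theta(\xi):=\frac1{m+1}\sum_{i=0}^m\int\xi\,\Theta^{m-i}\wedge(\Theta+dd^c\xi)^i.
$$
Let $\varrho(w):=\log(1+|w|^2)$, $w\in\CC^m$, and let $\omega_0:=dd^c\varrho$ be the Fubini-Study form. We use the following standard facts (see \cite{BBGZ 2013} and \cite{Ber 2015}).
\begin{itemize}
\item $E_\Theta$ is increasing and concave, its derivative at $\xi$ is $(\Theta+dd^c\xi)^m$, and $E_\Theta(\eta)-E_\Theta(\xi)=E_{\Theta+dd^c\xi}(\eta-\xi)$.
\item $E_{\omega_0}$ is convex along bounded {\it subgeodesics}, that is, paths $\xi_s$ such that $\xi_{\operatorname{Re}t}(w)+\varrho(w)$ is plurisubharmonic in $(t,w)$.
\item Any bounded $\omega_0$-plurisubharmonic $\xi$ is joined to $\xi_0=0$ by a subgeodesic $(\xi_s)_{0\leq s\leq1}$, uniformly Lipschitz in $s$, with $E_{\omega_0}(\xi_s)=sE_{\omega_0}(\xi)$.
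\end{itemize}

For a weight $V$ on $\CC^m$, let $B_V$ be the Bergman kernel, on the diagonal, of the space of entire functions with $\int|f|^2e^{-V}<\infty$. The argument for the next lemma follows ideas of Berndtsson \cite{Ber 2009} and Berman \cite{Brm 2010}.

\begin{lemma}\label{lemma:energy}
Let $q>m+1$ be an integer and let $V$ be a plurisubharmonic function on $\CC^m$ such that $V-q\varrho$ is bounded. Put $c_q:=\pi^{-m}(q-1)\cdots(q-m)$ and
$$
b:=\log(B_V/c_q)-V+(m+1)\varrho.
$$
Then $b$ is a bounded $dd^cV$-plurisubharmonic function on $\PP^m$ and $E_{dd^cV}(b)\geq0$.
\end{lemma}
\begin{proof}
The Bergman space consists of the polynomials of degree at most $q':=q-m-1$, which gives the first assertion. Note that $B_{q\varrho}=c_qe^{q'\varrho}$.

Write $V=q(\varrho+\xi)$ and $E=E_{\omega_0}$. Take the path $\xi_s$ from $0$ to $\xi$ as above. It is convex in $s$, so it has a bounded right derivative $\dot\xi$ at $s=0$. Concavity gives $sE(\xi)=E(\xi_s)\leq\int\xi_s\,\omega_0^m$, whence $E(\xi)\leq\int\dot\xi\,\omega_0^m$.

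Put $B_s:=B_{q(\varrho+\xi_s)}$ and $\eta_s:=\frac1{q'}\log(B_s/c_q)-\varrho$, so that $\eta_0=0$. By the theorem of Berndtsson \cite{Ber 2006}, the logarithm of the fibrewise Bergman kernel of a pseudoconvex domain with a plurisubharmonic weight is plurisubharmonic in all variables. Thus $\eta_s$ is a subgeodesic and $E(\eta_s)$ is convex.

The function $\eta_s$ depends smoothly on the Gram matrix of the monomials, and this matrix has a right derivative at $s=0$. We get
$$
\dot B(w)=q\int|B_0(w,y)|^2\,\dot\xi(y)\,e^{-q\varrho(y)}\,dy.
$$
The measure $\omega_0^m/B_0$ is a constant multiple of $e^{-q\varrho}dw$. So the reproducing property gives $\int(\dot B/B_0)\,\omega_0^m=q\int\dot\xi\,\omega_0^m$. By convexity,
$$
q'E(\eta_1)\geq\int(\dot B/B_0)\,\omega_0^m\geq qE(\xi).
$$
Let $\eta:=q'\eta_1/q$. Concavity gives $E(\eta)\geq\frac{q'}qE(\eta_1)\geq E(\xi)$. Since $b=q(\eta-\xi)$, we obtain $E_{dd^cV}(b)=q^{m+1}(E(\eta)-E(\xi))\geq0$.
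\end{proof}

We now define the kernel. For a large integer $k$ choose $a_j\in[n,n+1)$ so that $kν_j+a_j$ is an integer. Put
$$
\delta(z):=\prod_j|z-p_j|,\qquad\Phi:=ku+\sum_ja_j\log|z-p_j|^2.
$$
If $P=\emptyset$, then $\delta=1$ and $\Phi=ku$. Let $B$ be the Bergman kernel, on the diagonal, of the space $\{f\in\OO(D):\int_D|f|^2e^{-\Phi}<\infty\}$. Put
$$
K:=\delta^2B,\qquad\omega:=dd^c\log K.
$$
Then $K=\|F\|^2$ for a holomorphic mapping $F=(f_\alpha):D\to\ell^2$. Elements of the Bergman space vanish at $p_j$ to an order greater than $k\nu_j+a_j-n$. Hence $F$ vanishes there to order at least
$$
q_j:=k\nu_j+a_j-n+2.
$$

Let $U_0$ be any open set relatively compact in $D\setminus P$. For $j\geq1$ let $U_j$ be a small punctured ball centred at $p_j$. Put $k_0:=k$ and $k_j:=q_j/\nu_j$ for $j\geq1$, so that $k\leq k_j\leq k+C$. Define
$$
\psi_j:=\log K-k_ju-m\log k,\quad\text{so that}\quad\omega=k_j\theta+dd^c\psi_j.
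$$
By (B) and the choice of $k_j$,
\begin{equation}\label{eq:psi}
\psi_j=\log\left(k^{-m}\delta^{2m}Be^{-\Phi}\right)+O(1)\quad\text{on }U_j.
\end{equation}
Here and below the constants may depend on $U_j$, but not on $k$ or on the point.

For $x\in U_j$ put $r:=c\,\delta(x)$ and introduce the coordinates $w=(z-x)/r$. The constant $c>0$ is so small that all the balls $\{|w|<10\}$ lie in a fixed larger set of the same kind as $U_j$. By (A), (B) and interior gradient estimates, on $\{|w|<9\}$ the function $u-u(x)$ has uniformly bounded $\mathcal C^1$ norm in $w$, and $\theta\leq C\,dd^c|w|^2$. The ball $\{|w|<1/2\}$ will be called {\it a cell} of $U_j$.

\begin{prop}\label{prop:kernel}
For large $k$ the following estimates hold on $U_j$, $j\geq0$:
\begin{enumerate}[(a)]
\item $-C\log k\leq\psi_j\leq C$,
\item $\omega\leq Cke^{-\psi_j}\delta^{-2}\beta$,
\item for every cell $W$ and $0\leq i\leq m$,
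$$
\int_W(1+|\psi_j|)\,(k_j\theta)^{m-i}\wedge\omega^i\wedge\delta^{-2}\beta\leq Ck^m.
$$
\end{enumerate}
\end{prop}
\begin{proof}
{\it The upper bound in (a).} For $j=0$ this is Lemma~\ref{lemma:upper}. For $j\geq1$ it follows that $\psi_j\leq C$ on the outer boundary of $U_j$. Near $p_j$ the function $\psi_j$ is bounded above, by a constant depending on $k$, because $F$ vanishes to order $q_j=k_j\nu_j$. Compare $\log K+\varepsilon\log|z-p_j|$ with the maximal function $k_ju$ on $U_j$ with a tiny ball removed, and let $\varepsilon\to0$. This gives $\psi_j\leq C$ on $U_j$.

\smallskip
{\it The lower bound in (a).} Fix $x\in U_j$. If $j\geq1$, choose unitary coordinates in which all components of $x-p_j$ have the same modulus. Let $H=\{w_l=t\}$, where $1\leq l\leq n$ and $|t|<1$. Denote by $w'\in\CC^m$ the remaining coordinates. For $j\geq1$ and small $c$, our choice ensures that
\begin{equation}\label{eq:distance}
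|z-p_j|^2\geq r^2(1+|w'|^2)/C\quad\text{on }H.
\end{equation}
Let $v$ be the restriction of $u-u(x)$ to $D\cap H$. Let $B'$ be the Bergman kernel of $\{|w'|<2\}$ with the weight $e^{-kv}$. We claim that
\begin{equation}\label{eq:slice}
\psi_j\geq\log(k^{-m}B'e^{-kv})-C\quad\text{on }H\cap\{|w'|<1\}.
\end{equation}

Take a point $y$ of this set, with coordinates $y'$, and a holomorphic $f$ with $\int_{|w'|<2}|f|^2e^{-kv}dw'\leq1$. Let $\chi$ be a cut-off function in $\{|w'|<2\}$ equal to $1$ for $|w'|\leq3/2$. Put $R:=\sum_{i\neq j}a_i\log|z-p_i|^2$, which is bounded on $\supp\chi$. We solve $\bar\partial f_0=f\bar\partial\chi$ on the pseudoconvex set $D\cap H$ by H\"ormander's theorem, with the weight
$$
kv+R+m\log|w'-y'|^2+\varrho(w').
$$
This weight is uniformly strictly plurisubharmonic on $\supp\chi$. So $f_1:=\chi f-f_0$ is holomorphic on $D\cap H$, $f_1(y)=f(y)$, and
$$
\int_{D\cap H}|f_1|^2e^{-kv-R}(1+|w'|^2)^{-n}dw'\leq C.
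$$
It follows that $\int_{D\cap H}|f_1|^2e^{-\Phi}\leq Cr^{2m}e^{-\Phi(x)}$ in the original coordinates. For $j\geq1$ we use here \eqref{eq:distance} and $a_j\geq n$. For $j=0$ we use the boundedness of $w'$ on $D$.

By the Ohsawa-Takegoshi theorem \cite{Ohs-Tak 1987}, $f_1$ extends to $D$ with the same bound, up to a constant depending only on the diameter of $D$. Since $\Phi(y)=\Phi(x)+kv(y)+O(1)$, formula \eqref{eq:psi} gives \eqref{eq:slice}. The Ohsawa-Takegoshi theorem for a point gives $B'e^{-kv}\geq1/C$, and (a) follows.

\smallskip
{\it Proof of (b).} Let $G$ be the component of $F$ orthogonal to $F(x)$. The function
$$
\log\|G\|^2-k_ju-m\log k+Ck|w|^2
$$
is plurisubharmonic on $\{|w|<k^{-1/2}\}$, and by (a) it is uniformly bounded above there. Since $G(x)=0$, the Schwarz lemma bounds it by $C+\log(k|w|^2)$. At the point $x$ we have $\omega=dd^c\|G\|^2/K(x)$, which gives (b).

\smallskip
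{\it Proof of (c).} We keep $H$ and $v$ as above. Choose an integer $M$ and a constant $M'$, independent of $x$ and $H$, so that $M\varrho-M'$ is smaller than $v-1$ for $|w'|\leq2$ and larger than $v+1$ for $3\leq|w'|\leq4$. Taking a regularized maximum, we get a plurisubharmonic function $\tilde v$ on $\CC^m$ which equals $v$ for $|w'|\leq2$ and $M\varrho-M'$ for $|w'|\geq3$. The current $\tilde\theta:=dd^c\tilde v$ satisfies $\tilde\theta\leq C\omega_0$ on $\PP^m$.

Apply Lemma~\ref{lemma:energy} with $V=k\tilde v$ and $q=kM$. The resulting function $b$ satisfies $E_{\tilde\theta}(b/k)\geq0$. Moreover, $b\leq C$ on $\PP^m$, by \eqref{eq:submean} applied in dimension $m$ in each affine chart.

Subtract a constant from $\psi_j$ to get a function $\psi\leq-1$. Since $B_V\leq B'$, inequality \eqref{eq:slice} gives a constant $C_1\geq\sup b$ such that $\psi\geq b-C_1$ for $|w'|<1$. By (a) there is $\varepsilon=O(k^{-1}\log k)$ with $\psi/k_j\geq-\varepsilon$. Fix a smooth function $0\leq\sigma\leq1$ with compact support in $\{|w'|<1\}$ and equal to $1$ for $|w'|\leq1/2$. Define
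$$
\xi_1:=\max\{(b-C_1)/k,-\varepsilon\},\qquad\xi_2:=\max\{\psi/k_j,-\varepsilon\sigma\},
$$
where $\xi_2$ is extended by zero to $\PP^m$. Then $\xi_1\leq\xi_2\leq0$. Both functions are $\Theta$-plurisubharmonic for $\Theta:=\tilde\theta+C\varepsilon\omega_0$. Hence
$$
E_\Theta(\xi_2)\geq E_\Theta(\xi_1)\geq E_{\tilde\theta}(\xi_1)-C\varepsilon^2\geq-C/k.
$$
The middle inequality holds because passing from $\tilde\theta$ to $\Theta$ adds positive measures of total mass $O(\varepsilon)$, while $|\xi_1|\leq\varepsilon$.

On $\{|w'|<1/2\}$ we have $\xi_2=\psi/k_j$, $\Theta\geq\theta|_H$ and $\Theta+dd^c\xi_2\geq\omega|_H/k_j$. As $\xi_2\leq0$ everywhere, we conclude that
$$
\int_{H\cap\{|w'|<1/2\}}|\psi|\,\theta^{m-i}\wedge(\omega/k_j)^i\leq C.
$$
Integrating with respect to $t$ and summing over $l$, we get (c).
\end{proof}

\section{Proof of the theorems; curves with bounded total curvature}

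By {\it a curve} we mean a Riemann surface $X$, possibly disconnected, together with a proper holomorphic immersion $X\to D$. Functions and forms on $D$ are pulled back to $X$ without a change of notation. The curvature form of $X$ is $\kappa:=dd^c\log|\iota'|^2\geq0$, where $\iota$ is the immersion written in any local coordinate.

Fix cut-off functions $0\leq\chi_j\leq1$, equal to $1$ near $p_j$ and with sufficiently small supports. Put $\eta_j:=-\chi_j\log|z-p_j|^2\geq0$.

\begin{prop}\label{prop:curves}
There are curves $X_k$ and numbers $\varepsilon_k>0$ such that
\begin{enumerate}[(a)]
\item $\varepsilon_k[X_k]\to T$ in $D$,
\item $\varepsilon_k\int_{X_k}\chi\,(\beta+\kappa)$ is bounded for each test function $\chi$ on $D$,
\item $\varepsilon_k\int_{X_k}\eta_j\kappa$ is bounded for each $j\geq1$,
\item the number of points of $X_k$ over $p_j$, multiplied by $\varepsilon_k$, tends to $\nu_j^m$.
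\end{enumerate}
\end{prop}
\begin{proof}
Let $s_1,\ldots,s_m$ be independent copies of the series $\sum_\alpha\zeta_\alpha f_\alpha$, where the $\zeta_\alpha$ are independent standard complex Gaussian variables.

By Proposition~\ref{prop:kernel}(a), $K>0$ off $P$, and for fixed $k$ the function $K$ is comparable with $|z-p_j|^{2q_j}$ near $p_j$. Blow up the points of $P$ and divide the $f_\alpha$ by the $q_j$-th power of a local equation of the $j$-th exceptional divisor. The resulting system has no base points. By Sard's theorem, almost surely the equations $s_1=\ldots=s_m=0$ define, transversally, a smooth curve $X$ in the blow-up which is transversal to the exceptional divisors. So $X\to D$ is a proper immersion. By B\'ezout's theorem $X$ has exactly $q_j^m$ points over $p_j$.

\smallskip
{\it The expected curvature.} Off the poles, the form $ds_1\wedge\ldots\wedge ds_m$ corresponds to a nowhere vanishing holomorphic vector field tangent to $X$. Therefore the function
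$$
h:=\log\frac{\delta^{2m}\,|ds_1\wedge\ldots\wedge ds_m|^2}{k^mK^m}
$$
satisfies on $X$, off the poles,
\begin{equation}\label{eq:adjunction}
\kappa=dd^ch+m\omega-m\,dd^c\log\delta^2\leq dd^ch+m\omega.
\end{equation}

Conditionally on $s_1(x)=\ldots=s_m(x)=0$, the covectors $\xi_l:=ds_l(x)/\sqrt{K(x)}$ are independent, centred and Gaussian, with $\EE\frac i{2\pi}\xi_l\wedge\bar\xi_l=\omega$. Put $\Omega:=\bigwedge_l\frac i{2\pi}\xi_l\wedge\bar\xi_l$. The Kac-Rice formula (see \cite[Chapter 6]{Aza-Wsc 2009}) gives, on $D\setminus P$,
$$
\EE[X]=\EE\,\Omega=\omega^m,\qquad\EE(|h|[X])=\EE(|h|\,\Omega).
$$
On the right-hand side $h=\log(k^{-m}\delta^{2m}Y)$, where $Y:=|\xi_1\wedge\ldots\wedge\xi_m|^2$. Define $\tau\geq0$ by
$$
\omega^m\wedge\delta^{-2}\beta=\tau k^m(\delta^{-2}\beta)^n.
$$
Then $k^{-m}\delta^{2m}\EE Y$ is a constant multiple of $\tau$. Where $\tau=0$, both $\Omega$ and $\omega^m$ vanish.

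Suppose $\tau>0$ and diagonalize $\omega$ in unitary coordinates. Then $Y/\EE Y$ is a convex combination of $n$ variables, each distributed as $|\det|^2/m!$ for a standard Gaussian $m\times m$ matrix. One of the coefficients is at least $1/n$. Hence $\log(Y/\EE Y)$ has $L^2$ norm at most $C(n)$. For a positive $(1,1)$-form $\alpha$, the density of $\Omega\wedge\alpha$ is a non-negative polynomial of bounded degree in a bounded number of standard Gaussian variables. So its $L^2$ norm is at most $C(n)$ times its mean. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{eq:rice}
\EE(|h|[X])\leq C(1+|\log\tau|)\,\omega^m.
\end{equation}

On $U_j$ consider the positive form with locally bounded coefficients
$$
S:=(1+|\log\tau|)\,\omega^m+(1+|\psi_j|)\sum_{i=0}^m(k_j\theta)^{m-i}\wedge\omega^i.
$$
Proposition~\ref{prop:kernel}(b) gives $\log\tau\leq C+m|\psi_j|$. On $\{\tau<1\}$ we have $\tau|\log\tau|\leq1$. So Proposition~\ref{prop:kernel}(c) implies that
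\begin{equation}\label{eq:cell}
\int_WS\wedge\delta^{-2}\beta\leq Ck^m\quad\text{for every cell }W.
\end{equation}
Since $\theta^n=0$ on $U_j$, for $0\leq i\leq n$ we have
$$
(k_j\theta)^{n-i}\wedge\omega^i=dd^c\psi_j\wedge\sum_{0\leq l<i}(k_j\theta)^{m-l}\wedge\omega^l.
$$
Let $\chi\geq0$ be a test function on $U_j$ and suppose that $-\alpha\leq dd^c\chi\leq\alpha$. Integrate by parts in the last identity and in \eqref{eq:adjunction}. Using \eqref{eq:rice} and $\EE\int_X\chi\omega=\int\chi\omega^n$, we obtain
\begin{equation}\label{eq:main}
\EE\int_X\chi\kappa+\sum_{i=0}^n\int\chi\,(k_j\theta)^{n-i}\wedge\omega^i\leq C\int S\wedge\alpha.
\end{equation}
By regularization, \eqref{eq:main} also holds if $\chi$ is only continuous with compact support in $U_j$, and $\alpha$ has locally bounded coefficients. For $j=0$, the estimates \eqref{eq:cell} and \eqref{eq:main} show that the expected area and curvature of $X$ over any compact subset of $D\setminus P$ are $O(k^m)$.

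\smallskip
{\it Estimates near a pole.} Let $j\geq1$. Each shell $\{t<|z-p_j|<2t\}$ is covered by a bounded number of cells. By \eqref{eq:cell} the expected area of $X$ over such a shell is $O(t^2k^m)$. So it is $O(k^m)$ over a neighbourhood of $p_j$.

Apply \eqref{eq:main} to the product of a fixed cut-off function equal to $1$ near $p_j$ and $\sigma(-J^{-1}\log|z-p_j|)$, where $\sigma\geq0$ is smooth, $\sigma=1$ on $(-\infty,1]$ and $\sigma=0$ on $[2,\infty)$. We may take $\alpha=C\delta^{-2}\beta$ on a fixed shell, $\alpha=CJ^{-1}\delta^{-2}\beta$ on $O(J)$ further shells, and $\alpha=0$ elsewhere. Letting $J\to\infty$ we find that, on a smaller punctured ball $U'$,
$$
\sum_{i=0}^n\int_{U'}(k_j\theta)^{n-i}\wedge\omega^i\leq Ck^m.
$$
The factor $\delta^2$ in $K$ ensures that $\omega\geq dd^c\log|z-p_j|^2$, so $\tau\geq k^{-m}/C$ on $U_j$. Together with Proposition~\ref{prop:kernel}, this gives $|\log\tau|+|\psi_j|\leq C\log k$ on $U_j$. Consequently
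\begin{equation}\label{eq:small}
\int_{U'}S\wedge\theta\leq Ck^{m-1}\log k.
\end{equation}

We may assume that $\supp\chi_j\subset U'\cup\{p_j\}$ and that $-u\geq-\nu_j\log|z-p_j|>0$ on $U'$. Let $\sigma_J\geq0$ be a smoothed tent function on $[0,\infty)$ with the following properties: $\sigma_J(t)=t$ for $t\leq J$; $\sigma_J$ has compact support; $|\sigma_J'|\leq1$; and $\sigma_J''$ is uniformly bounded and supported in two intervals of length $1$.

For $\chi:=\chi_j\,\sigma_J(-u)$ we may take as $\alpha$ the sum of $\theta$ on $U'$ and of $C\delta^{-2}\beta$ on a bounded number of shells. Here we use (B) and $du\wedge d^cu\leq C\delta^{-2}\beta$. By \eqref{eq:cell}, \eqref{eq:main} and \eqref{eq:small}, letting $J\to\infty$,
$$
\EE\int_X\eta_j\kappa\leq Ck^m.
$$
In particular, the expected curvature is $O(k^m)$ near the poles too.

\smallskip
{\it Choice of the curves.} By Proposition~\ref{prop:kernel}(a), $k^{-1}\log K\to u$ locally uniformly on $D\setminus P$. Hence $k^{-m}\EE[X]=(\omega/k)^m\to T$ there.

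Let $X_k$ be the disjoint union of $N_k$ independent samples of $X$, and put $\varepsilon_k:=N_k^{-1}k^{-m}$. By the law of large numbers, $N_k$ and the samples can be chosen so that the averages of any finite number of the integrals above are as close to their expectations as we wish. A diagonal choice gives (b), (c), and (a) on $D\setminus P$. Closed positive currents of bidimension $(1,1)$ do not charge points, so (a) holds on $D$. Finally, (d) holds since $q_j/k\to\nu_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:maximal}; from curves to discs}\label{section:discs}

We pass to the limit in the uniformizations of the curves. Invariant measures on spaces of discs are used in a related way in \cite{McQ 2012}. The poles are still allowed in the next statement.

\begin{prop}\label{prop:measure}
The current $T$ is represented by a measure $\mu$ such that, for $\mu$-almost every $\phi$, the disc $\phi$ is almost proper and $u\circ\phi$ is harmonic off $\phi^{-1}(P)$.
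\end{prop}
\begin{proof}
For $x\in X_k$ let $\phi_x\in\OO(\DD,D)$ be a universal covering of the component of $x$, sending $0$ to $x$, followed by the immersion. Put $\Lambda(x):=1/|\phi_x'(0)|$. By the Schwarz lemma $\Lambda\geq1$. The hyperbolic area form $A:=\L\Lambda^2\beta$ of $X_k$ lifts to $(1-|\lambda|^2)^{-2}dd^c|\lambda|^2$. Hence
\begin{equation}\label{eq:liouville}
dd^c\log\Lambda^2=2A-\kappa.
\end{equation}
Let $\chi$ be a real test function on $D$. Since $\pm dd^c\chi^4\leq C\chi^2\beta$ and $0\leq\log\Lambda^2\leq2\Lambda$, integration by parts on $X_k$ gives
$$
2\int\chi^4A\leq\int\chi^4\kappa+C\int\chi^2\Lambda\beta\leq\int\chi^4\kappa+\int\chi^4A+C\int_{\supp\chi}\beta.
$$
So by Proposition~\ref{prop:curves}(b),
\begin{equation}\label{eq:area}
\sup_k\,\varepsilon_k\int_{X_k}\chi^4A<\infty.
\end{equation}

Write a component of $X_k$ as $\Gamma\backslash\DD$, with the corresponding disc $\phi$. Push the Haar measure of $\Gamma\backslash\Aut(\DD)$ forward by $\gamma\mapsto\phi\circ\gamma$. Let $\mu_k$ be $\varepsilon_k$ times the sum of these measures over all components. It is an $\Aut(\DD)$-invariant measure on $\OO(\DD,D)$. Its image under $\phi\mapsto\phi(0)$ is the image of $\varepsilon_kA$ in $D$, and
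$$
\int\alpha[\phi]\,d\mu_k(\phi)=\varepsilon_k\int_{X_k}\alpha.
$$
As $D$ is taut, the mapping $\phi\mapsto\phi(0)$ is proper and $\OO(\DD,D)$ is locally compact. By \eqref{eq:area}, a subsequence of $\mu_k$ converges vaguely to an invariant Radon measure. Let $\mu$ be its restriction to the non-constant discs. For a test form $\alpha$ the function $\phi\mapsto\alpha[\phi]$ is continuous, has compact support and vanishes on constant discs. Thus $\mu$ represents $T$.

\smallskip
{\it Harmonicity.} Let $u_\varepsilon$ be the standard regularizations of $u$, and let $\chi\geq0$ be a test function on $D\setminus P$. By \eqref{eq:decomposition},
$$
\frac{1-r^2}{r^2}\int\left(\int_{r\DD}(\chi\circ\phi)\,dd^c(u_\varepsilon\circ\phi)\right)d\mu(\phi)=\int\chi\,dd^cu_\varepsilon\wedge T\longrightarrow0.
$$
By Fatou's lemma, $dd^c(u\circ\phi)=0$ off $\phi^{-1}(P)$ for almost every $\phi$.

\smallskip
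{\it Almost properness.} For a compact $Q\subset D$ let $Z$ be the set of non-constant discs which map $[0,1)$ into $Q$ and have a radial limit at $1$. Then $\mu(Z)<\infty$. Let $\gamma(\lambda):=(2\lambda+1)/(2+\lambda)$. The measure preserving bijection $\phi\mapsto\phi\circ\gamma$ maps $Z$ into itself, hence onto a subset of full measure.

The function $G(\phi):=\max_{|\lambda|\leq1/2}|\phi(\lambda)-\phi(0)|$ is bounded and positive on $Z$. By Lindel\"of's theorem, $G(\phi\circ\gamma^l)\to0$ for $\phi\in Z$. Therefore
$$
\int_ZG\,d\mu=\int_ZG(\phi\circ\gamma^l)\,d\mu\longrightarrow0,
$$
and $\mu(Z)=0$. So almost no disc has a radial limit at $1$ lying in $D$. By rotation invariance and the theorems of Fubini and Fatou, almost every disc is almost proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
The first assertion is Proposition~\ref{prop:measure} with $P=\emptyset$. The image of $|\phi'(0)|^2d\mu$ under $\phi\mapsto\phi(0)$ is $T\wedge\beta$. This measure is equivalent to the Lebesgue measure restricted to the set where the rank is $n-1$, which gives the second assertion.

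Let $n=2$. The support of $\mu$, in the space of non-constant discs, is invariant, and $u$ is harmonic along all its elements. Suppose that $\phi_0,\phi_1$ belong to it and that $\phi_0(0)=\phi_1(0)=x$, but the two germs have different images.

Choose a small $r_0$ and a ball $U\Subset D$ centred at $x$ such that $\phi_0(r_0\TT)\cap\overline U=\emptyset$. Then choose $r_1$ so that $\phi_1(r_1\overline\DD)\subset U$ and $\phi_1(r_1\TT)\cap\phi_0(r_0\overline\DD)=\emptyset$. For $\phi$ in a small neighbourhood $Z$ of $\phi_0$, the current $\phi_*[r_0\DD]$ is a divisor in $U$. This divisor and its small translates have positive intersection number with $\phi_1|_{r_1\DD}$.

Write $\int_Z\phi_*[r_0\DD]\,d\mu=dd^cv$ in $U$, with $v$ plurisubharmonic. The regularizations of $v$ then satisfy
$$
\int_{r_1\DD}dd^c(v_\varepsilon\circ\phi_1)\geq\mu(Z)>0.
$$
But $dd^cv\leq C\,dd^cu$ by \eqref{eq:decomposition}. So the left-hand side is at most $C\int_{r_1\DD}dd^c(u_\varepsilon\circ\phi_1)$, which tends to $0$. This is a contradiction.
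\end{proof}

\section{Proof of Theorem~\ref{thm:green}; passing through the poles}

Let now $u=2g$, and let $\mu_k$ and $\mu$ be as in Section~\ref{section:discs}. For almost every $\phi$ the function $u\circ\phi$ is harmonic off $\phi^{-1}(P)$ and has radial limits $0$ almost everywhere. This does not yet make $\phi$ extremal, since preimages of the poles could have escaped to $\TT$ in the limit. We exclude this by a mass count.

\begin{lemma}\label{lemma:poles}
For each $j$ there is a measure $\mu^j$ of total mass $\nu_j^m$, carried by non-constant discs with $\phi(0)=p_j$, such that for every Borel function $G\geq0$,
\begin{equation}\label{eq:transport}
\int2|L(\phi)|\,G(\phi)\,d\mu\geq\sum_j\nu_j\iint\log\frac1{|\gamma(0)|^2}\,G(\phi\circ\gamma)\,d\gamma\,d\mu^j(\phi).
\end{equation}
\end{lemma}
\begin{proof}
In the sums below $x$ runs over the points of $X_k$ lying over $p_j$. On $X_k$ we have $dd^c\eta_j\leq-\sum_x\delta_x+C\beta$. Multiply this by $\log\Lambda^2\geq0$, integrate over $\supp\eta_j$ and use \eqref{eq:liouville}. We get
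$$
\sum_x\log\Lambda(x)^2\leq\int_{X_k}\eta_j\kappa+C\int_{\supp\eta_j}A.
$$
By Proposition~\ref{prop:curves}(c) and \eqref{eq:area}, the right-hand side is $O(1/\varepsilon_k)$.

The measures $\mu_k^j:=\varepsilon_k\sum_x\delta_{\phi_x}$ live on the compact set $\{\phi:\phi(0)=p_j\}$. Pass to a further subsequence so that they converge to some $\mu^j$. Its mass is $\nu_j^m$, by Proposition~\ref{prop:curves}(d). By lower semicontinuity, $\int\log(1/|\phi'(0)|)\,d\mu^j<\infty$. So $\mu^j$ does not charge the constant disc.

Let $\sigma\geq0$ be continuous with compact support in $[0,1)$. For non-constant $\phi$ put
$$
L_{j,\sigma}(\phi):=\sum_{a\in\phi^{-1}(p_j)}\ord_a(\phi-p_j)\,\sigma(|a|).
$$
If $\Gamma$ is the deck group of the covering centred at $x$, the points that correspond to $x$ under $\phi_x\circ\gamma$ form the set $\gamma^{-1}(\Gamma0)$. Unfolding the integrals over $\Gamma\backslash\Aut(\DD)$ and using $|\gamma^{-1}(0)|=|\gamma(0)|$, we get
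$$
\int L_{j,\sigma}\,G\,d\mu_k=\iint\sigma(|\gamma(0)|)\,G(\phi\circ\gamma)\,d\gamma\,d\mu_k^j(\phi).
$$
Take $G\geq0$ continuous, with compact support in the set of non-constant discs. The right-hand side converges to the same expression with $\mu^j$. The function $L_{j,\sigma}$ is locally bounded and upper semicontinuous, by the Hurwitz theorem applied at each $a$ to a component of $\phi-p_j$ of least order. So the limit is at most $\int L_{j,\sigma}G\,d\mu$.

This inequality between Radon measures extends to all Borel $G\geq0$. It remains to let $\sigma(t)$ increase to $\log t^{-2}$ and to sum over $j$ with the weights $\nu_j$.
\end{proof}

By \eqref{eq:transport}, an invariant $\mu$-null set is $\mu^j$-null. So $\mu^j$-almost every disc also has the two properties from Proposition~\ref{prop:measure}. Put
$$
\alpha:=e^u\,\tfrac i{2\pi}\partial u\wedge\bar\partial u\quad\text{on }D\setminus P,
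$$
and $\alpha:=0$ on $P$. For $\mu^j$-almost every $\phi$, the bounded subharmonic function $e^{u\circ\phi}$ vanishes at $0$, has radial limits $1$ almost everywhere, and satisfies $dd^ce^{u\circ\phi}=\phi^*\alpha$. Jensen's formula gives
$$
\int\log\frac1{|\gamma(0)|^2}\,\alpha[\phi\circ\gamma]\,d\gamma=\int_\DD\log\frac1{|\lambda|^2}\,\phi^*\alpha=1.
$$
On the other hand, $(dd^cu)^n=\sum_j\nu_j^n\delta_{p_j}$. So by the Stokes formula the image of $\frac i{2\pi}\partial u\wedge\bar\partial u\wedge T$ under $u$ is $(\sum_j\nu_j^n)\,dt$ on $(-\infty,0)$.

Now use \eqref{eq:transport} with $G(\phi)=\alpha[\phi]$, together with the inequality $2|L(\phi)|\leq|u(\phi(0))|$. We obtain
\begin{multline*}
\sum_j\nu_j^n\leq\int2|L(\phi)|\,\alpha[\phi]\,d\mu\leq\int|u(\phi(0))|\,\alpha[\phi]\,d\mu\\
=\int_D|u|\,\alpha\wedge T=\sum_j\nu_j^n\int_{-\infty}^0|t|e^t\,dt=\sum_j\nu_j^n.
\end{multline*}
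So both inequalities are equalities.

For $\mu$-almost every $\phi$ the function $u\circ\phi$ is non-constant and harmonic off a discrete set. Hence $\phi^*\alpha$ vanishes only on a countable set, and by invariance $\alpha[\phi]>0$ for $\mu$-almost every $\phi$. We conclude that $\phi(0)\notin P$ and $L(\phi)=g(\phi(0))$ almost everywhere. Thus $\mu$ is carried by extremal discs, and $2^{-m}\mu$ represents $(dd^cg)^{n-1}$. Assertion (i) follows as in the proof of Theorem~\ref{thm:maximal}.

It remains to prove (ii). The two sides of \eqref{eq:transport} define ordered measures, both absolutely continuous with respect to $\mu$. They give the same finite integral to the almost everywhere positive function $\alpha[\cdot]$. Hence \eqref{eq:transport} is an equality for all $G$. Apply it to $G(\phi)=(dd^cf)[\phi]$, where $f$ is smooth and plurisubharmonic on $\CC^n$. Jensen's formula on each disc gives
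$$
\sum_j\nu_j^nf(p_j)+\int_D|u|\,dd^cf\wedge T=\sum_j\nu_j\int\int_0^1f(\phi(e^{2\pi it}))\,dt\,d\mu^j(\phi).
$$
By the Lelong-Jensen formula of \cite{Dem 1987}, the left-hand side is the integral of $f$ against Demailly's boundary measure of $u$. Differences of such functions $f$ are dense in $\mathcal C(\overline D)$. So this boundary measure is an integral of the boundary distributions of the discs carrying $\mu^1,\ldots,\mu^N$, and almost all of these discs are extremal.

Near $\partial D$ the function $u$ is comparable with a strictly plurisubharmonic defining function. By the comparison theorem of \cite{Dem 1987}, the boundary measures of the two functions are comparable. So the boundary measure of $u$ is equivalent to the surface measure of $\partial D$. This proves (ii) and completes the proof of Theorem~\ref{thm:green}.\qed

\end{document}
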